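\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{exs}{Examples}
\newtheorem*{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\subset}{\subseteq}

\title{A rigidity theorem for the smooth algebras\\ of singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
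The smooth convolution algebra of a singular foliation is known, in examples, to carry more information than its C*-completion. We prove that, for a broad class of Lie groupoids, it determines the groupoid up to Morita equivalence among all Hausdorff Lie groupoids with generically trivial isotropy. Only the $*$-algebra structure is used: no subalgebra, coproduct or topology is assumed to be preserved. The class contains the groupoids of the $b$-, edge and scattering calculi, the tangent groupoid, and many actions of noncompact reductive groups. As an application of the method, we show that the smooth algebra of a generic flow determines its orbit space, including the smooth structure at the singularities.
\end{abstract}

\section{Introduction}

In 1982, Connes~\cite{Connes} proposed to study the leaf space of a foliation through the convolution algebra of its holonomy groupoid. The construction was extended to singular foliations by Debord~\cite{Debord} in 2001 and by Androulidakis-Skandalis~\cite{AS} in 2009. The leaf space is modelled by the Morita equivalence class of the groupoid, and equivalent groupoids have equivalent algebras. This is due to Muhly-Renault-Williams~\cite{MRW} for C*-algebras and to Aretz-Blohmann~\cite{AB} for smooth algebras. One would like to know the converse: does the algebra determine the leaf space? For C*-algebras it does not, since these cannot tell apart topologically conjugate flows. In 2020, Francis used his Dixmier-Malliavin theorem for Lie groupoids~\cite{FrancisDM} to show that the smooth algebra can do better.

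\begin{thm}[\cite{Francis1D}]\label{francis}
Let $\R\rtimes_k\R$ be the holonomy groupoid of the singular foliation of $\R$ generated by $x^k\frac{d}{dx}$. The algebras $C_c^\infty(\R\rtimes_k\R)$, $k\geq1$, are pairwise nonisomorphic, although their C*-completions depend only on the parity of $k$.
\end{thm}

Our aim is to pass from distinguishing the members of one family to recovering the groupoid itself. All groupoids in this article are Hausdorff. Call a Lie groupoid \emph{effective} if the points with trivial isotropy are dense. Every Hausdorff holonomy groupoid in the sense of \cite{Debord} is effective, because generic leaves have no holonomy~\cite{EMT}. Call a Lie groupoid \emph{rational} if its isotropy groups can be coordinatized by quotients of functions of the source and target, such as $x'/x$ or $(x'-x)/x^k$. The precise meaning is given in Definition~\ref{rational}. The groupoids $\R\rtimes_k\R$ are rational, as are the standard groupoids of analysis on singular spaces and many actions of reductive groups.

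\begin{thm}\label{main}
Let $G$ be a rational Lie groupoid and let $H$ be any effective Lie groupoid. If $C_c^\infty(G)$ and $C_c^\infty(H)$ are isomorphic as $*$-algebras, then $G$ and $H$ are Morita equivalent.
\end{thm}

The isomorphism is not assumed to be continuous, or to respect the actions of functions on the unit spaces. Some hypothesis on $H$ is needed, since the group of order two and the two-point space have the same algebra. One cannot expect $G$ and $H$ to be isomorphic either: the pair groupoids of all closed manifolds of positive dimension have the same algebra. The form of the theorem that we actually prove is Theorem~\ref{mainprecis}. It also applies to flows, whose singularities may spiral in a way that Theorem~\ref{main} does not directly cover.

\begin{thm}\label{flows}
Let $G$ be the transformation groupoid of a complete vector field. Suppose that every zero is hyperbolic and that the linearized return map of every periodic orbit has infinite order. Then every effective Lie groupoid whose smooth algebra is $*$-isomorphic to $C_c^\infty(G)$ is Morita equivalent to $G$.
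\end{thm}

By the Kupka-Smale theorem~\cite{PdM}, these hypotheses hold for a generic vector field on a closed manifold of dimension at least two. The algebra of such a field therefore remembers the germ of the field at each zero, up to smooth orbital equivalence, and the return map of each periodic orbit.

The reconstruction theorems in the literature that we know of start from more than a $*$-algebra. Renault~\cite{Renault} and, in the smooth setting, Duwenig-Sims~\cite{DuwenigSims} use a Cartan subalgebra. Kali\v{s}nik-Mr\v{c}un~\cite{KM} and Kali\v{s}nik~\cite{Kalisnik} use a coproduct. Choi-Gardella-Thiel~\cite{CGT} use an $L^p$-operator norm with $p\neq2$. Apart from \cite{Kalisnik}, these works concern \'etale groupoids. The difficulty in our setting is that an isomorphism acts on generic orbits by unitary operators which need not come from any map of points. A map of points must be extracted from them, and shown to be smooth at the orbits where noncompact, continuous isotropy appears. Two ideas are borrowed. We implement the isomorphism spatially and then control propagation, as in the rigidity theory of Roe algebras~\cite{SW}, and we obtain points as centres of mass, as in~\cite{Karcher}.

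We do not know whether Theorem~\ref{main} holds for every effective $G$, or for isomorphisms that ignore the involution. In particular, it does not subsume Theorem~\ref{francis}, which allows such isomorphisms.

The article is laid out as follows. Section~2 contains the two analytic tools, concerning exponentiation and division. Section~3 fixes conventions and introduces rational groupoids. In Section~4, we match the generic orbits of $G$ with those of $H$ and turn the isomorphism into a space of kernels. Section~5 is the technical core. It shows that these kernels can be multiplied by averages of functions on $G$. In Section~6, we construct the Morita equivalence. Section~7 treats flows.

\section{Smoothness on dense sets}

Most of our functions are at first defined only on a dense subset of a manifold. We call such a function \emph{smooth} if it is the restriction of a smooth function. A family in a Fr\'echet space, indexed by integer or real parameters, is \emph{moderate} if each continuous seminorm grows at most polynomially along it. It is \emph{rapidly decaying} if each continuous seminorm decays faster than every power. On a closed ball, one has the interpolation inequality
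\begin{align}\label{interp}
\|f\|_{C^j}\leq C\,\|f\|_{C^0}^{1/2}\,\|f\|_{C^{2j}}^{1/2}.
\end{align}
Hence a moderate family of smooth functions which decays rapidly in the supremum norm on each compact set is rapidly decaying.

The next result says that smooth dependence on a parameter survives the exponentiation of infinite Hermitian matrices. Its proof is a Galerkin approximation.

\begin{thm}\label{galerkin}
Let $O_1$ be a dense subset of a manifold $O$. Let $S^1,\ldots,S^m$ be Hermitian matrices, indexed by the positive integers, whose entries form moderate families in $C^\infty(O)$. Suppose that, for $p\in O_1$ and $\zeta\in\R^m$, we are given a sequence $u(p,\zeta)=(u_\alpha(p,\zeta))$ such that:
\begin{enumerate}[(i)]
\item $\partial u/\partial\zeta_j=iS^j(p)u$ for each $j$;
\item for each $l$, the quantity $\sup_\alpha\alpha^l|u_\alpha(p,\zeta)|$ is bounded by a polynomial in $|\zeta|$, locally uniformly on $O$;
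\item the functions $u_\alpha(\cdot,0)$ are smooth and form a moderate family.
\end{enumerate}
Then, for any moderate sequence $c_\alpha\in C^\infty(O)$, the functions $f(\cdot,\zeta)=\sum_\alpha c_\alpha u_\alpha(\cdot,\zeta)$ are smooth and form a moderate family in $\zeta$.
\end{thm}

\begin{proof}
We work over a closed ball in $O$. Let $S_n(p,\zeta)$ be the upper left $n\times n$ corner of $\sum\zeta_jS^j(p)$, and put
\begin{align*}
v_n=\exp(iS_n)\,\big(u_\alpha(\cdot,0)\big)_{\alpha\leq n} && f_n=\sum_{\alpha\leq n}c_\alpha v_{n,\alpha}.
\end{align*}
Duhamel's formula writes each derivative of $\exp(iS_n)$ in $p$ as a finite sum of integrals of products of unitary matrices and derivatives of $S_n$. So $f_n(\cdot,\zeta)$ is moderate in $(n,\zeta)$.

For $p\in O_1$, the first $n$ entries of $\tau\mapsto u(p,\tau\zeta)$, $0\leq\tau\leq1$, solve an equation $v'=iS_nv+r$, where $r$ collects the contributions of the remaining entries. By (ii), for every $l$ we have a bound $\|r\|\leq C_l(1+|\zeta|)^{d_l}n^{-l}$. Since $\exp(i\tau S_n)$ is unitary, bounds of the same form hold for $|f-f_n|$ on $O_1$. By continuity, they hold for $|f_{n+1}-f_n|$ on the whole ball. Taking $l$ large in terms of $j$ and applying \eqref{interp}, we get $\|f_{n+1}-f_n\|_{C^j}\leq C(1+|\zeta|)^dn^{-2}$. Now sum over $n$.
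\end{proof}

In particular, the integral of $f(\cdot,\zeta)$ against a Schwartz function of $\zeta$ is smooth. We turn to division.

\begin{defn}
A \emph{denominator} on a manifold $U$ is a finite family of real functions $\rho_i\in C^\infty(U)$, with nowhere dense common zero set, which has the following property. If $w$ is a bounded, continuous function on a dense subset of an open set $U'\subset U$, and each $\rho_iw$ is smooth on $U'$, then $w$ is smooth on $U'$.
\end{defn}

\begin{lemma}\label{denoms}
The following are denominators:
\begin{enumerate}
\item a single function which is a finite product of functions with nowhere vanishing differential;
\item a pair of real-analytic functions whose germs at every point are nonzero and coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is bounded and $\rho w$ is smooth, then $\rho w$ vanishes wherever $\rho$ does. If $d\rho$ is nowhere zero, Hadamard's lemma allows us to divide. The first claim follows by induction on the number of factors. For the second, the smooth functions $R_i=\rho_iw$ satisfy $\rho_2R_1=\rho_1R_2$. The ring of smooth germs is flat over the ring of analytic germs (\cite{Malgrange}, Chapter~VI), and the analytic solutions of this equation are the multiples of $(\rho_1,\rho_2)$. So $(R_1,R_2)$ is locally a smooth multiple of $(\rho_1,\rho_2)$.
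\end{proof}

\section{Lie groupoid preliminaries}

Manifolds, including arrow spaces, are Hausdorff, second countable and without boundary. For a Lie groupoid $G\rightrightarrows M$ with source $s$ and target $t$, we write $G_x=s^{-1}(x)$, $G^x=t^{-1}(x)$ and $G_x^x=G_x\cap G^x$. Sections of the Lie algebroid $AG$ are viewed as right-invariant vector fields.

A \emph{Morita equivalence} between $G\rightrightarrows M$ and $H\rightrightarrows N$ is a manifold $P$ with commuting left $G$- and right $H$-actions whose momentum maps make $P\to N$ a principal $G$-bundle and $P\to M$ a principal $H$-bundle. We use two standard facts, for which see \cite{MM} and \cite{delHoyo}. A groupoid is Morita equivalent to its pullback to an open cover of its unit space. A free and proper action of a Lie groupoid is principal over its quotient, which is a manifold.

\subsection*{Convolution}

Fix a metric on $AG$. It gives right-invariant metrics and measures on the source fibres, and $C_c^\infty(G)$ is a $*$-algebra under
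\begin{align*}
(aa')(g)=\int_{G_{s(g)}}a(gh^{-1})a'(h)\,dh && a^*(g)=\overline{a(g^{-1})}.
\end{align*}
Other choices give $*$-isomorphic algebras. Functions on $M$ act on the left and right through $t$ and $s$, respectively. We need the following part of the main result of \cite{FrancisDM}, which extends \cite{DM}.

\begin{thm}[\cite{FrancisDM}]\label{DM}
Every element of $C_c^\infty(G)$ is a finite sum of products of two elements of $C_c^\infty(G)$.
\end{thm}

The functions supported in a given compact set form a Fr\'echet space, which we call a \emph{step} of $C_c^\infty(G)$. A family in $C_c^\infty(G)$ is called moderate if it is a moderate family in some step. We shall use the closed graph theorem and Grothendieck's factorization theorem (\cite{MV}, Section~24) repeatedly, in the following form. A linear map between spaces of this type, or Fr\'echet spaces, is continuous if its composites with a separating family of continuous functionals are continuous. A separately continuous multilinear map on a product of steps is jointly continuous and takes values in a step. Thus it carries moderate families to moderate families.

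\subsection*{Orbits with trivial isotropy}

Let $M_0\subset M$ be the set of points with trivial isotropy. Its complement is $\sigma$-compact, so $M_0$ is residual when $G$ is effective. If $x,x'$ belong to an orbit $L\subset M_0$, we write $(x,x')$ for the unique arrow from $x'$ to $x$. For $K\subset G$, we put $Kx'=\{x:(x,x')\in K\}$.

The orbit $L$ inherits a manifold structure, a metric and a measure from any source fibre over it. We denote the $C^m$-norm on $C_c^\infty(L)$ by $\|\cdot\|_m$, and take inner products to be conjugate-linear in the first variable. The algebra $C_c^\infty(G)$ acts on $C_c^\infty(L)$ through the kernels $a(x,x')$. This module is simple. Indeed, for compact $C\subset L$, any function in $C_c^\infty(L\times L)$ agrees on $L\times C$ with the kernel of some $a$, so any nonzero vector can be sent to any other vector.

\subsection*{Rational groupoids}

\begin{defn}\label{rational}
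A \emph{ratio} is a real, smooth function $\kappa$ on an open set $\Omega\subset G$ for which there are a denominator $(\rho_i)$, defined on a neighbourhood of $t(\Omega)$, and functions $R_i\in C^\infty(M\times M)$ such that
\[ (\rho_i\circ t)\,\kappa=R_i\circ(t,s)\quad\text{on }\Omega. \]
We say $G$ is \emph{rational at} $x\in M$ if, for each compact $K\subset G_x^x$, there are finitely many ratios, defined near $K$, which separate the points of $K$ and the vectors tangent to $G_x^x$ at each point of $K$. We say $G$ is \emph{rational} if it is rational at every point.
\end{defn}

The kernel of $d(t,s)$ along $G_x^x$ is the tangent bundle of $G_x^x$. So the condition says that $t$, $s$ and the ratios together embed a neighbourhood of $K$. It holds trivially at points of $M_0$.

Rational groupoids are effective. To see this, fix a compact set $K\subset G$ and a point $x$, and choose ratios for $(K\cap G_x^x)\cup\{x\}$. At a point near $x$ which avoids the common zero set of each denominator, the ratios are constant on the isotropy arrows where they are defined. So the only isotropy arrow in $K$ at such a point is the unit. Now apply Baire's theorem.

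\begin{exs}\leavevmode
\begin{enumerate}
\item \emph{Flows with an invariant hypersurface.} Let $x_0$ be a zero of a complete vector field $X$. Suppose that $X\rho=\lambda\rho^k$ near $x_0$, where $k\geq1$, $\rho(x_0)=0$, $d\rho(x_0)\neq0$ and $\lambda(x_0)\neq0$. The function $(\rho\circ s-\rho\circ t)/(\rho\circ t)^k$ extends smoothly across the isotropy group $\R$ at $x_0$, and has nonvanishing derivative along it. So the transformation groupoid is rational at $x_0$. This covers $\R\rtimes_k\R$.

\item \emph{Blow-ups.} Consider the $b$-, edge, scattering and fibred cusp groupoids (see \cite{DebordSkandalis}), with the boundary regarded as a hypersurface $\{\rho=0\}$ in the double. Their isotropy groups are by construction coordinatized by functions of the form $\rho'/\rho$, $(y'-y)/\rho$ and $(\rho'-\rho)/\rho^2$, where primes refer to the source. These are ratios. So are the coordinates $(x'-x)/\hbar$ of the tangent groupoid.

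\item \emph{Faithful linear holonomy.} Suppose that $G_x^x$ is discrete and acts faithfully on the normal space to the orbit. Near $\gamma_1,\ldots,\gamma_r\in G_x^x$, the transverse coordinates $\theta'$ of the source and $\theta$ of the target satisfy $\theta'=h_j(\theta)$, and the maps $h_j$ have distinct derivatives at $x$. Choose a function $\xi$ of the transverse coordinate so that the functions $\xi h_j$ have distinct differentials at $x$. The function equal to $j$ near $\gamma_j$ is a Lagrange interpolation polynomial in $\xi(\theta')$ with nodes $\xi h_j(\theta)$. It is a ratio with denominator $\prod_{i<j}(\xi h_i-\xi h_j)$. So $G$ is rational at $x$.

\item \emph{Reductive groups.} Let a real reductive algebraic group $\mathbf L$ act linearly on $V$. Let $U\subset V_{\mathbb C}$ be the set of points with closed orbit and trivial stabilizer, and suppose its complement has codimension at least two. By Luna's slice theorem~\cite{Luna}, $U$ is Zariski open and the action embeds $\mathbf L\times U$ as a closed subvariety of $U\times V_{\mathbb C}$. Choose two coprime real polynomials vanishing off $U$. Multiplying a regular function on $\mathbf L$ by a high power of either one, evaluated at the target, gives a polynomial in the source and target. By Lemma~\ref{denoms}, $\mathbf L(\R)\ltimes V$ is rational. One example is $SL_n(\R)$ acting on more than $n$ copies of $\R^n$.
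\end{enumerate}
\end{exs}

\section{Relating the orbits of $G$ to the orbits of $H$}

From now on, $G\rightrightarrows M$ and $H\rightrightarrows N$ are effective Lie groupoids with algebras $\A$ and $\B$, and $\Phi:\A\to\B$ is a $*$-isomorphism. Everything in this section is symmetric in $G$ and $H$.

Say that orbits $L\subset M_0$ and $L'\subset N_0$ are \emph{matched} if there is a linear bijection $W:C_c^\infty(L)\to C_c^\infty(L')$, isometric for the $L^2$-norms, such that $Wa=\Phi(a)W$ for all $a\in\A$. Let $M_1\subset M$ and $N_1\subset N$ be the unions of the orbits that have a match.

\begin{propn}\label{match}
An orbit has at most one match. The sets $M_1$ and $N_1$ are dense.
\end{propn}

\begin{proof}
The $\B$-module $C_c^\infty(L')$ determines the action of $C^\infty(N)$ on it, through $\psi(b\eta)=(\psi b)\eta$. The annihilator in $C^\infty(N)$ of a nonzero vector determines its support, a nonempty compact subset of $L'$. So the module determines $L'$, which proves the first claim.

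Let $V\subset N$ be open and nonempty, and choose a nonzero $b_0\in\B$ supported in $s^{-1}(V)$. Then $\Phi^{-1}(b_0)$ is nonzero at some arrow whose target lies in $M_0$. The anchor is injective near that target, so we may choose a foliation chart $\R^p\times T$ around it. The groupoid $\R^p\times\R^p\times T$ of pairs of points in a common plaque is an open subgroupoid of $G$. Let $u$ be a smooth function on the chart, supported in $C\times T$ with $C$ compact, which has $L^2$-norm one on every plaque. The formula
\[ \iota(\phi)(z,z',\theta)=\phi(\theta)\,u(z,\theta)\,\overline{u(z',\theta)} \]
defines a $*$-homomorphism $\iota:C_c^\infty(T)\to\A$. Put $\jmath=\Phi\circ\iota$. We can choose $u$ and $\phi_0$ so that $b=\jmath(\phi_0)b_0$ is nonzero. Fix a real $\phi_1\in C_c^\infty(T)$ equal to $1$ near $\supp\phi_0$.

For $y\in N$, let $b_y$ be the restriction of $b$ to $H_y$. The functional $m_y(\phi)=\langle b_y,\jmath(\phi)b_y\rangle$ satisfies $m_y(|\phi|^2)=\|\jmath(\phi)b_y\|^2$. It is therefore a positive measure, supported in $\supp\phi_0$, and $m_y(\phi)$ is smooth in $y$.

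We claim that $m_y$ has finite support. The vectors $\jmath(\phi)b_y\in C_c^\infty(H_y)$ are fixed by $\jmath(\phi_1)$, which acts through a smooth kernel. Its fixed vectors with support in a given compact set form a finite-dimensional space. So the vectors $\jmath(\phi)b_y$ form a space of countable dimension. That space is isomorphic to the Fr\'echet space of restrictions of smooth functions to $\supp m_y$. A Fr\'echet space of countable dimension is finite-dimensional, and the claim follows.

The number of atoms of $m_y$ is lower semicontinuous in $y$, and is positive on a nonempty open subset of $V$. By Baire's theorem, it is constant and positive on a nonempty open set $V'\subset V$. Multiply $\phi_0$ by a bump function isolating one atom and shrink $V'$. We may then assume that $m_y$ has a single atom $\theta(y)$, depending continuously on $y\in V'$. Thus $\jmath(\phi)b_y=\phi(\theta(y))b_y$ for $y\in V'$.

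If $D\subset T$ is closed and nowhere dense, then so is $\theta^{-1}(D)\subset V'$. Otherwise, take a nonzero $\psi\in C_c^\infty(V')$ supported in $\theta^{-1}(D)$. Then $a=\Phi^{-1}(b\psi)$ is nonzero, $\iota(\phi_1)a=a$, and $\iota(\phi)a=0$ for all $\phi$ supported off $D$. The first equation shows that $a$ is supported over the chart and that $\iota(\phi)a=\phi a$. The second then shows that $a$ vanishes off $t^{-1}(\R^p\times D)$. This forces $a=0$, a contradiction.

By Baire's theorem again, there is $y\in V'\cap N_0$ for which the plaque of $\theta_0=\theta(y)$ lies in an orbit $L\subset M_0$. Let $L'$ be the orbit of $y$, put $\eta=b_y/\|b_y\|$, and let $u_0\in C_c^\infty(L)$ be the restriction of $u$ to that plaque. Fix $a\in\A$, and take $\phi$ with $\phi(\theta_0)=1$ and with very small support. The isotropy along the plaque is trivial. By compactness, every arrow of $\supp a$ with both ends in $C\times\supp\phi$ therefore lies in $\R^p\times\R^p\times T$. Hence $\iota(\phi)^*a\,\iota(\phi)=\iota(\phi')$ for a function $\phi'$ with $\phi'(\theta_0)=\langle u_0,au_0\rangle$. It follows that
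\[ \langle\eta,\Phi(a)\eta\rangle=\langle\eta,\jmath(\phi')\eta\rangle=\langle u_0,au_0\rangle. \]
So $au_0\mapsto\Phi(a)\eta$ is a well-defined isometry. By simplicity, it maps $C_c^\infty(L)$ onto $C_c^\infty(L')$. Thus $N_1$ meets $V$. The density of $M_1$ follows by symmetry.
\end{proof}

Fix an operator $W$ for each matched pair. By the closed graph theorem, $W$ and $W^{-1}$ are continuous. The functionals $b\mapsto\langle\eta,b\eta'\rangle$ on matched orbits separate the points of $\B$, and they pull back to continuous functionals on $\A$. So $\Phi$ is continuous, and likewise $\Phi^{-1}$.

Let $Z\subset M\times N$ be the union of the products $L\times L'$ of matched orbits. If $b=\Phi(a)$, the operator $aW^{-1}=W^{-1}b$ has a smooth kernel $e$ on each $L\times L'$. Its columns and rows are
\begin{align}\label{rowcol}
e(\cdot,y)=W^{-1}b(\cdot,y) && \overline{e(x,\cdot)}=W\,\overline{a(x,\cdot)}.
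\end{align}
Let $\E$ be the space of functions $e$ on $Z$ that arise in this way. It is in linear bijection with both $\A$ and $\B$. We give it their common topology, and give it the steps of $\A$. Whenever we write $e,e'\in\E$, the corresponding elements are denoted $a,a'\in\A$ and $b,b'\in\B$. We have
\begin{align}\label{inner}
\int_{L'}e(x,y)\overline{e'(x',y)}\,dy=(aa'^*)(x,x') && \int_L\overline{e(x,y)}e'(x,y')\,dx=(b^*b')(y,y').
\end{align}
By \eqref{rowcol}, the following operations act continuously on $\E$, in either variable: multiplication by smooth functions on the unit space, differentiation along sections of the Lie algebroid, and translation by a local bisection followed by a cutoff. Also, each $e\in\E$ vanishes outside a compact subset of $M\times N$.

\begin{lemma}\label{kernels}\leavevmode
\begin{enumerate}
\item The supremum norm is finite and continuous on $\E$.
\item For each step $\E_0$, there are compact sets $K\subset G$ and $K'\subset H$ such that, for $e,e'\in\E_0$,
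\begin{align*}
e(x,y)e'(x',y)\neq0\ \Rightarrow\ (x,x')\in K, && e(x,y)e'(x,y')\neq0\ \Rightarrow\ (y,y')\in K'.
\end{align*}
\item A moderate sequence in $\E$ whose supremum norms decay rapidly is rapidly decaying.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b=\Phi(a_1)b_2$, then $|e(x,y)|\leq\|a_1(x,\cdot)\|_{L^2}\|b_2(\cdot,y)\|_{L^2}$, which is bounded. By Theorem~\ref{DM}, every $e$ is bounded. Each evaluation $e\mapsto e(x,y)$ is continuous, so the first claim follows from the uniform boundedness principle.

For $e,e'\in\E_0$ and $\psi\in C^\infty(N)$, the elements $b\psi b'^*$ lie in one step of $\B$. Their images under $\Phi^{-1}$ are therefore supported in one compact set $K$. By \eqref{inner}, $\int e(x,y)\psi(y)\overline{e'(x',y)}\,dy=0$ when $(x,x')\notin K$. The restriction of $\psi$ to a compact subset of $L'$ is an arbitrary smooth function, so the integrand vanishes. The assertion about $K'$ is symmetric.

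On a step, the second claim bounds $\|b(\cdot,y)\|_{L^2}=\|e(\cdot,y)\|_{L^2}$ by a multiple of $\sup|e|$. Furthermore, $\sup|b|$ is bounded by a multiple of $(\sup_y\|b(\cdot,y)\|_{L^2})^{\vartheta}\|b\|_{C^1}^{1-\vartheta}$, for some $\vartheta>0$. The third claim now follows from \eqref{interp}.
\end{proof}

The next lemma lets us expand functions on the orbits of $G$ in a way that varies smoothly over all of $N$.

\begin{lemma}\label{frame}
Let $\E_0$ be a step and let $K\subset G$ be compact. There is a moderate sequence $f_\alpha$ in $\E$ with the following property. Suppose that $e(x,y)\neq0$ for some $e\in\E_0$ and that $\xi\in C_c^\infty(L)$ is supported in $Kx$. Then
\begin{align*}
\xi=\sum_\alpha\langle f_\alpha(\cdot,y),\xi\rangle\,f_\alpha(\cdot,y) && |\langle f_\alpha(\cdot,y),\xi\rangle|\leq C_l\,\|\xi\|_{m_l}\,\alpha^{-l}
\end{align*}
for every $l$, where $C_l$ and $m_l$ do not depend on $e$, $x$, $y$ or $\xi$.
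\end{lemma}

\begin{proof}
View $\xi$ as a function on $G_x$ supported in $K$. Using finitely many submersion charts, we can write $\xi=\overline{a'(x,\cdot)}$, where $a'$ lies in a fixed step and its $C^m$-norms are bounded by multiples of those of $\xi$. Then $W\xi=\overline{e'(x,\cdot)}$. By Lemma~\ref{kernels}, $W\xi$ is supported in $K'y$ for a fixed compact $K'\subset H$, and $\|W\xi\|_m\leq C\|\xi\|_{m'}$ for some $m'$ depending on $m$.

Cover $K'$ by finitely many boxes $(0,2\pi)^d\times O_i$ in which $s$ is the second projection and the Haar measure is $\varrho_i\,dz$. Choose real functions $\beta_i$, compactly supported in the boxes, with $\sum\beta_i^2=1$ on $K'$. Enumerate the functions
\[ (2\pi)^{-d/2}\varrho_i^{-1/2}\beta_i\,e^{in\cdot z}\in\B,\qquad n\in\mathbb Z^d, \]
in order of increasing $|n|$, and let $f_\alpha$ be the corresponding elements of $\E$. The two assertions are the Fourier expansion of $W\xi$ and the decay of its coefficients.
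\end{proof}

We call $(f_\alpha)$ a \emph{column frame}. If $K$ contains the set given by Lemma~\ref{kernels}, the expansion applies to every $\xi$ supported in $\supp e(\cdot,y)$, where $e\in\E_0$. By symmetry, there are also \emph{row frames}.

\begin{cor}\label{approx}
Suppose $e(x_n,y_n)\neq0$ for a fixed $e\in\E$. Let $\xi_n$ be supported in $Kx_n$, for a fixed compact $K$, and be bounded in each norm $\|\cdot\|_m$. Then there is $e'\in\E$ such that $e'(\cdot,y_n)-\xi_n\to0$, uniformly and in $L^2$, along a subsequence.
\end{cor}

\begin{proof}
Pass to a subsequence along which each coefficient $\langle f_\alpha(\cdot,y_n),\xi_n\rangle$ has a limit $c_\alpha$, and put $e'=\sum c_\alpha f_\alpha$.
\end{proof}

\section{Multiplying kernels by functions on the groupoid}

We know that $\E$ is a module over functions of $x$ and over functions of $y$. These cannot see the isotropy groups, so we need further multipliers. Given $\kappa\in C^\infty(G)$ and $e_1,\ldots,e_4\in\E$, define
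\begin{align*}
q_\kappa(x,y)&=\int_L\kappa(x,x')\,\overline{e_3(x',y)}\,e_4(x',y)\,dx' && (x,y)\in Z,\\
w_\kappa(x)&=\int_{L'}\overline{e_1(x,y)}\,q_\kappa(x,y)\,e_2(x,y)\,dy && x\in M_1.
\end{align*}
When the $e_i$ lie in a given step, Lemma~\ref{kernels} shows that only the arrows in a fixed compact set $K$ contribute, and that $|w_\kappa|\leq C\sup_K|\kappa|\prod\sup|e_i|$.

\begin{defn}
We say $\Phi$ has \emph{smooth moments} at $x_0\in M$ if $w_\kappa$ is smooth near $x_0$ for all $\kappa$ and all $e_1,\ldots,e_4$.
\end{defn}

\begin{lemma}\label{easymoments}
If $\kappa=R\circ(t,s)$ with $R\in C^\infty(M\times M)$, then $w_\kappa$ is smooth on $M$. For arbitrary $\kappa$, the function $w_\kappa$ is continuous on $M_1$.
\end{lemma}

\begin{proof}
Let $R(x,x')=\phi(x)\phi'(x')$. By \eqref{inner}, $q_\kappa=\phi(x)\psi(y)$ with $\psi$ smooth on $N$, and then $w_\kappa$ is smooth on $M$. It depends continuously on $\phi$ and $\phi'$. On a compact set, a general $R$ is a rapidly convergent sum of such products. This proves the first claim. If $x_0\in M_1$, then $(t,s)$ embeds a neighbourhood of $K\cap G^{x_0}$. So $\kappa$ has the form $R\circ(t,s)$ there, and $w_\kappa$ is smooth near $x_0$.
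\end{proof}

We next show that smoothness of moments passes from given functions to smooth functions of them. For use in Section~7, we allow a change of base. Let $\pi:O\to M$ be a smooth map such that $\pi^{-1}(M_1)$ is dense. If $\kappa$ is a smooth function on $O\times_{\pi,t}G$, the same formulas with $x=\pi(p)$ define $w_\kappa(p)$ for $p\in\pi^{-1}(M_1)$.

\begin{lemma}\label{calculus}
For every step $\E_0$, there is a step $\E_1\supseteq\E_0$ with the following property. Let $\pi$ be as above, and let $\chi_0,\chi_1\in C^\infty(M)$ be real with $\chi_1=1$ on $\supp\chi_0$. Let $\kappa_1,\ldots,\kappa_m$ be real, smooth functions on $O\times_{\pi,t}G$. Suppose each $w_{\kappa_j}$ is smooth on $O$ whenever $e_1,e_2\in\E_1$ and $e_3,e_4\in\chi_1\E_1$. Then $w_{\Theta(\kappa_1,\ldots,\kappa_m)}$ is smooth on $O$ whenever $\Theta\in C_c^\infty(\R^m)$, $e_2\in\E_0$, $e_4\in\chi_0\E_0$ and $e_1,e_3\in\E$.
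\end{lemma}

\begin{proof}
Take a row frame $(f_\alpha)$ and a column frame $(f'_\beta)$ for $\E_0$, and let $\E_1\supseteq\E_0$ be a step containing both. For $p\in\pi^{-1}(M_1)$ and $x=\pi(p)$, consider the following functions of $(x',y)\in L\times L'$:
\begin{align*}
k_{\alpha\beta}=f_\alpha(x,y)\,\chi_1(x')f'_\beta(x',y) && u_\zeta=e^{i\sum\zeta_j\kappa_j}\,e_2(x,y)\,e_4(x',y).
\end{align*}
Expand $u_\zeta$ in the variable $x'$. Since $\chi_1=1$ on its support, we may use $\chi_1f'_\beta$ in place of $f'_\beta$. The coefficients are functions of $y$ supported in $\supp e_2(x,\cdot)$. Their supremum norms are at most $C_l(1+|\zeta|)^{m_l}\beta^{-l}$, and their $C^m$-norms are polynomially bounded in $(\zeta,\beta)$. By \eqref{interp}, their $C^m$-norms satisfy bounds of the former kind as well. Expanding them in the variable $y$, we obtain
\begin{align*}
u_\zeta=\sum_{\alpha,\beta}u_{\alpha\beta}(p,\zeta)\,k_{\alpha\beta} && u_{\alpha\beta}(p,\zeta)=\langle k_{\alpha\beta},u_\zeta\rangle.
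\end{align*}
The coefficients decay rapidly in $(\alpha,\beta)$, with constants polynomial in $|\zeta|$ and locally uniform on $O$.

Differentiating in $\zeta_j$ shows that the coefficients satisfy condition (i) of Theorem~\ref{galerkin}, for the Hermitian matrices with entries $\langle k_{\alpha\beta},\kappa_jk_{\alpha'\beta'}\rangle$. These entries are moments $w_{\kappa_j}$, so they are smooth by hypothesis. They are moderate by the closed graph theorem. The initial values $u_{\alpha\beta}(\cdot,0)$ and the functions
\[ c_{\alpha\beta}=\langle e_1(x,y)e_3(x',y),\,k_{\alpha\beta}\rangle \]
are moments of the constant function $1$, so they too are smooth and moderate. After enumerating the pairs $(\alpha,\beta)$ by increasing $\alpha+\beta$, we may apply Theorem~\ref{galerkin}. It shows that the moment of $e^{i\sum\zeta_j\kappa_j}$, which is $\sum c_{\alpha\beta}u_{\alpha\beta}$, is smooth and moderate in $\zeta$. Integrate it against the Fourier transform of $\Theta$.
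\end{proof}

\begin{propn}\label{ratmoments}
If $G$ is rational at $x_0$, then $\Phi$ has smooth moments at $x_0$.
\end{propn}

\begin{proof}
By a partition of unity in the variable $x'$, it suffices to treat $\chi_0e_4$ in place of $e_4$, where $\chi_0$ is supported in a sufficiently small neighbourhood of an arbitrary point $x_0'$. If $x_0'$ is not in the orbit of $x_0$, no arrow of the relevant compact set joins the two points. The moment then vanishes near $x_0$. Otherwise, we cut off $e_3$ and $e_4$ near $x_0'$ and translate them by a local bisection through an arrow from $x_0'$ to $x_0$. This only replaces $\kappa$ by a translate, multiplied by a smooth Jacobian. So we may assume $x_0'=x_0$.

Let $\E_0$ be a step containing the $e_i$, take $\E_1$ from Lemma~\ref{calculus}, and let $K\subset G$ be the compact set attached to $\E_1$ by Lemma~\ref{kernels}. Choose ratios $\kappa_j$ for $K\cap G_{x_0}^{x_0}$. Add to them the coordinates of $t$ and $s$, so that they embed a neighbourhood $\Omega$ of this set. Choose a neighbourhood $O$ of $x_0$ so small that the arrows of $K$ with both ends in $O$ lie in a compact set $\Omega_0\subset\Omega$. Extend the $\kappa_j$ from a neighbourhood of $\Omega_0$ to $G$. Take $\chi_1\in C_c^\infty(O)$ equal to $1$ near $x_0$, and let $\chi_0$ be supported where $\chi_1=1$.

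Suppose the last two arguments of the moment lie in $\chi_1\E_1$ and the first two lie in $\E_1$. Over $O$, only arrows in $\Omega_0$ then contribute. If $(\rho_i\circ t)\kappa_j=R_i\circ(t,s)$, it follows that $\rho_iw_{\kappa_j}=w_{R_i\circ(t,s)}$ on $O$. By Lemma~\ref{easymoments}, this is smooth, and $w_{\kappa_j}$ is bounded and continuous. Since $(\rho_i)$ is a denominator, $w_{\kappa_j}$ is smooth on $O$. Finally, any $\kappa\in C^\infty(G)$ agrees on $\Omega_0$ with a function $\Theta(\kappa_1,\ldots,\kappa_m)$, and Lemma~\ref{calculus} applies.
\end{proof}

We arrive at the multipliers that were the purpose of this section.

\begin{lemma}\label{mult}
Suppose $\Phi$ has smooth moments at every point. Then $q_\kappa e_2\in\E$ for all $\kappa\in C^\infty(G)$ and $e_2,e_3,e_4\in\E$. It depends continuously on each of $e_2,e_3,e_4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{kernels}, the derivatives of $q_\kappa e_2$ in $y$ are bounded. Expanding its rows in a row frame, we get $q_\kappa e_2=\sum c_\alpha(x)f_\alpha$, where $\sup|c_\alpha|$ decays rapidly. Each $c_\alpha$ is the moment $w_\kappa$ with $e_1=f_\alpha$. So the $c_\alpha$ are smooth, and are moderate by the closed graph theorem. By \eqref{interp}, they decay rapidly in $C^\infty(M)$, and the series converges in $\E$. Continuity follows from the closed graph theorem.
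\end{proof}

\section{Proof of main theorem}

In view of Proposition~\ref{ratmoments}, Theorem~\ref{main} is a special case of the following.

\begin{thm}\label{mainprecis}
Let $G$ and $H$ be effective Lie groupoids and let $\Phi:C_c^\infty(G)\to C_c^\infty(H)$ be a $*$-isomorphism with smooth moments at every point. Then there is a Morita equivalence between $G$ and $H$ under which matched orbits correspond.
\end{thm}

We assume these hypotheses throughout the section. The first task is to produce local maps from $N$ to $M$.

\begin{propn}\label{chart}
Every $y_0\in N$ has a neighbourhood $V$ for which there are a smooth map $\sigma:V\to M$ and an element $e_0\in\E$ such that:
\begin{enumerate}
\item $(\sigma(y),y)\in Z$ and $e_0(\sigma(y),y)\neq0$ for $y\in V\cap N_1$;
\item for every $e\in\E$, the function $\ev(e)(y)=e(\sigma(y),y)/e_0(\sigma(y),y)$ is smooth on $V$.
\end{enumerate}
\end{propn}

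\begin{proof}
Choose $y_n\to y_0$ in $N_1$ and an element of $\B$ that is nonzero at the unit $y_0$. The corresponding kernel is nonzero at some points $(x_n,y_n)$, for large $n$. We may assume that $x_n\to x_0$.

Let $k$ be the rank of $AG$ at $x_0$. Using a submersion chart for $s$, choose a compact neighbourhood $U$ of $x_0$ and a compactly supported, smooth map $\ell=(\ell_0,\ell'):G\to[0,1]\times\R^k$ as follows. For $x'\in U$, the map $\ell'$ is a coordinate system on a neighbourhood $D_{x'}$ of the unit in $G_{x'}$. It is centred at the unit and its image is the ball of radius $4$. Write $D_{x'}(r)$ for the part where $|\ell'|\leq r$. On $G_{x'}$, the function $\ell_0$ equals $1$ on $D_{x'}(1)$ and vanishes off $D_{x'}(2)$.

Also choose $\delta\in C^\infty(G)$, $\delta\geq0$, vanishing exactly on the units and equal to $1$ outside a neighbourhood of them on whose closure $s$ is proper. By uniform continuity, for each $\eta>0$ there is $C_\eta$ such that
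\begin{align}\label{ellest}
\|\ell(\cdot,x')-\ell(\cdot,x'')\|_1\leq\eta+C_\eta\,\delta(x'',x')
\end{align}
whenever $x',x''\in U$ lie in one orbit in $M_1$.

\emph{A concentrated kernel.} Let $\epsilon>0$. Take bump functions $\xi_n$ around $x_n$, of $L^2$-norm one and bounded in each norm $\|\cdot\|_m$. Make their supports so small that they lie in a fixed compact subset of the interior of $U$ and that $\delta<\epsilon$ on pairs of points of $\supp\xi_n$. Corollary~\ref{approx} gives $e\in\E$ with $e(\cdot,y_n)-\xi_n\to0$ along a subsequence. Multiply $e$ by a cutoff in $x$ and by a smooth function of $y$. We may then assume that $\mu_y=|e(x,y)|^2dx$ is a probability measure carried by $U$, for all $y\in N_1$ near $y_0$. By Lemma~\ref{mult} and \eqref{inner}, the function
\[ v(y)=\iint\delta(x,x')\,d\mu_y(x)\,d\mu_y(x') \]
is smooth. Taking limits along $y_n$ gives $v(y_0)\leq\epsilon$. So, for every $y\in N_1$ near $y_0$, there is a point $x(y)\in U$ with $e(x(y),y)\neq0$ and $\int\delta(x(y),x')\,d\mu_y(x')<2\epsilon$.

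\emph{Its centre of mass.} Put
\[ q(x,y)=(q_0,q')(x,y)=\int\ell(x,x')\,d\mu_y(x'). \]
The components of $q$ are real and bounded, together with all their derivatives in $x$. They multiply $\E$ into itself, by Lemma~\ref{mult}. By \eqref{ellest},
\[ \|q(\cdot,y)-\ell(\cdot,x(y))\|_1\leq\eta+2C_\eta\epsilon. \]
Choose $\eta$, and then $\epsilon$, to make this small. Then $q'(\cdot,y)$ is a coordinate system on $D_{x(y)}(3)$, and all derivatives of it and of its inverse are bounded uniformly in $y$. It has a unique zero $\sigma(y)$ there, which lies in $D_{x(y)}(1)$. Moreover, $q_0(\sigma(y),y)>3/4$, and $q_0(\cdot,y)<1/2$ off $D_{x(y)}(2)$. Fix $\chi\in C_c^\infty(1/2,3)$ equal to $1$ on $[3/4,2]$.

\emph{Evaluation at the centre of mass.} Let $e',e''\in\E$, and take a column frame $(f_\alpha)$ for a step containing $e''$. We apply Theorem~\ref{galerkin} on a neighbourhood of $y_0$, with
\begin{align*}
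S^j_{\alpha\beta}=\langle f_\alpha,q_jf_\beta\rangle && u_\alpha=\langle f_\alpha,e^{i\sum\zeta_jq_j}e''\rangle && c_\alpha=\langle e',f_\alpha\rangle,
\end{align*}
where the inner products are those of the columns at $y$. The hypotheses follow from \eqref{inner} and Lemmas~\ref{frame} and \ref{mult}. Integrating in $\zeta_0$ against the Fourier transform of $\chi$, we find that the functions
\[ w(y,\zeta')=\int_Le^{i\zeta'\cdot q'}\chi(q_0)\,\overline{e'}\,e''\,dx,\qquad\zeta'\in\R^k, \]
are smooth in $y$ and moderate in $\zeta'$. In the coordinates $q'$, this integral is the Fourier transform of a test function with uniform bounds. So it decays rapidly in $\zeta'$, uniformly in $y$. By \eqref{interp}, the same holds for its derivatives in $y$. Fourier inversion now shows that
\begin{align}\label{point}
(2\pi)^{-k}\int w(y,\zeta')\,d\zeta'=J(y)\,\overline{e'(\sigma(y),y)}\,e''(\sigma(y),y)
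\end{align}
is smooth near $y_0$. Here $J(y)$ is the density at $\sigma(y)$ of the Haar measure in the coordinates $q'$. It is bounded above and away from zero. The neighbourhood of $y_0$ does not depend on $e'$ or $e''$.

Corollary~\ref{approx}, applied to the functions $\ell_0(\cdot,x(y_n))$, gives $e_0\in\E$ with $e_0(\sigma(y_n),y_n)\to1$ along a subsequence. For $e'=e''=e_0$, the function \eqref{point} is therefore nonzero on a neighbourhood $V$ of $y_0$. Dividing by it shows that $\ev(e'')$ is smooth on $V$ for every $e''$. Finally, $\phi\circ\sigma=\ev(\phi e_0)$ is smooth for every $\phi\in C^\infty(M)$. Taking for $\phi$ the coordinates of a closed embedding of $M$ in a Euclidean space, we see that $\sigma$ extends to a smooth map $V\to M$.
\end{proof}

It remains to assemble these maps.

\begin{proof}[Proof of Theorem~\ref{mainprecis}]
Cover $N$ by a locally finite family of sets $V_i$ as in Proposition~\ref{chart}. Let $V$ be their disjoint union, let $\sigma:V\to M$ be the resulting map, and let $H'\rightrightarrows V$ be the pullback of $H$. Put
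\[ P=\{(g,y)\in G\times V:s(g)=\sigma(y)\}. \]
This is a principal $G$-bundle over $V$. Call a point of $V$, $P$ or $H'$ \emph{generic} if it lies over $N_1$. Generic points are dense. For generic $y\in V$, put $c(y)=e_0(\sigma(y),y)$, where $e_0$ is the element belonging to the relevant $V_i$.

\emph{Step 1: kernels as functions on $P$ and $H'$.} For $e\in\E$, define, at generic points,
\begin{align*}
\Lambda e(g,y)=e(t(g),y)/c(y) && \Lambda'e(y,y')=e(\sigma(y),y')/c(y).
\end{align*}
These functions are smooth on $P$ and $H'$, respectively. Indeed, $\ev$ is continuous by the closed graph theorem. Any arrow has a neighbourhood swept out by a smooth family of local bisections, and the corresponding translates of $e$ form a smooth family in $\E$. Applying $\ev$ to this family gives $\Lambda e$ or $\Lambda'e$ in local coordinates. Translating $e_0$ shows that the functions $\Lambda e$ have no common zero, and neither do the functions $\Lambda'e$.

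By Lemma~\ref{kernels}, the support of $\Lambda e$ is proper over $V$. By \eqref{inner}, $|c(y)|^2\int|\Lambda e_0(g,y)|^2dg$ is smooth and positive, since $\Lambda e_0=1$ at the units and the columns of $e_0$ correspond to an element of $\B$. (For positivity, note that $|c|^2J$ is smooth and nonzero by \eqref{point}, and that $J$ is bounded.) So $|c|$ is smooth and positive. In the definitions of $\Lambda$ and $\Lambda'$, we now replace $c$ by $c/|c|$. Thus $|c|=1$ from here on.

\emph{Step 2: a morphism $H'\to G$.} We claim that
\begin{align}\label{sigmamult}
\psi(y)\,\kappa(x,\sigma(y))\,e(x,y)\in\E
\end{align}
for all $\psi\in C_c^\infty(V_i)$, $\kappa\in C^\infty(G)$ and $e\in\E$. Expand $x'\mapsto\kappa(x,x')e_0(x',y)$ in a column frame $(f_\beta)$, and evaluate at $x'=\sigma(y)$. This writes the function \eqref{sigmamult} as $\sum_\beta\psi\ev(f_\beta)\,q_\beta e$, where $q_\beta$ is $q_\kappa$ with $e_3=f_\beta$ and $e_4=e_0$. The terms form a moderate sequence in $\E$ by Lemma~\ref{mult}. Their supremum norms decay rapidly by Lemma~\ref{frame}. So the series converges in $\E$ by Lemma~\ref{kernels}, proving the claim.

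For a generic arrow $h=(y,y')$ of $H'$, put $F(h)=(\sigma(y),\sigma(y'))\in G$. Applying $\Lambda'$ to \eqref{sigmamult} shows that $(\kappa\circ F)\Lambda'e$ is smooth for all $\kappa$ and $e$. Hence $\kappa\circ F$ is smooth for all $\kappa$, and $F$ extends to a smooth map $H'\to G$. By continuity, it is a morphism covering $\sigma$. So $H'$ acts on $P$ by $(g,t(h))\cdot h=(gF(h),s(h))$, and this action commutes with that of $G$.

\emph{Step 3: the action is free and proper.} It suffices to show that $j=(t,F,s):H'\to V\times G\times V$ is injective and proper. For generic $h=(y,y')$, equation \eqref{inner} reads
\[ (b^*b')(h)=\overline{c(y)}\,c(y')\int_{G_{\sigma(y)}}\overline{\Lambda e(g,y)}\,\Lambda e'(gF(h),y')\,dg. \]
The integral is continuous on $H'$ and depends only on $j(h)$. By Theorem~\ref{DM}, every element of $\B$ is a sum of products $b^*b'$. Since $|c|=1$, its absolute value at any $h\in H'$ depends only on $j(h)$. Thus $j$ is injective.

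Given a compact set $C\subset V\times G\times V$, there are finitely many $e\in\E$ such that the functions $\Lambda e(g,y')$ have no common zero for $(y,g,y')$ in a neighbourhood of $C$ with $(g,y')\in P$. If $h=(y,y')$ is generic and $j(h)$ lies in this neighbourhood, then $e(\sigma(y),y')\neq0$ for one of these $e$. Also $e_0(\sigma(y),y)\neq0$. By Lemma~\ref{kernels}, $h$ lies over a fixed compact subset of $H$. By density, the same holds for all $h\in j^{-1}(C)$. Hence $j^{-1}(C)$ is compact.

\emph{Step 4: the quotient is $M$.} By Step 3, $Q=P/H'$ is a manifold and $P\to Q$ is a principal $H'$-bundle. The map $(g,y)\mapsto t(g)$ descends to a smooth map $\bar t:Q\to M$, whose image contains $M_1$. Let $P_i\subset P$ be the part over $V_i$, and let $Q_i$ be its image in $Q$. Integration along the fibres of $P_i\to Q_i$, using the Haar system of $H$, is a continuous surjection $I_i:C_c^\infty(P_i)\to C_c^\infty(Q_i)$. For $\psi\in C_c^\infty(V_i)$, $\kappa\in C^\infty(G)$ and $e\in\E$, equations \eqref{inner} and \eqref{sigmamult} show that
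\[ I_i\big(\psi\,\kappa\,|\Lambda e|^2\big)=\phi\circ\bar t,\qquad\text{where }\ \phi(x)=\int_{L'}\psi(y)\kappa(x,\sigma(y))|e(x,y)|^2dy \]
is smooth on $M$. This holds at generic points, hence everywhere.

The functions $\psi\kappa|\Lambda e|^2$ span a dense subspace of $C_c^\infty(P_i)$. So every function in $C_c^\infty(Q)$ is a $C^1$-limit of pullbacks from $M$, and $\bar t$ is an injective immersion. Now take $\kappa=1$ and sum over a partition of unity. This shows that $(aa^*)|_M\circ\bar t$ has compact support for every $a\in\A$, so $\bar t$ is proper. A closed embedding with dense image is a diffeomorphism. Therefore $P\to M$ is a principal $H'$-bundle, and $P$ is a Morita equivalence between $G$ and $H'$. Since $H'$ is Morita equivalent to $H$, the proof is complete.
\end{proof}

\section{Flows with hyperbolic zeros}

Let $G$ be the transformation groupoid of a complete vector field $X$ with flow $\varphi_\tau$. We parametrize $G^x$ by $\tau\in\R$, so that the source of an arrow is $x'=\varphi_{-\tau}(x)$. At a focus, the obvious coordinate on the isotropy group is a quotient $z'/z$ of complex coordinates. This is not a ratio in our sense, because a bounded quotient of a smooth function by $z$ need not be smooth. We get around this by passing to polar coordinates and then descending.

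\begin{propn}\label{hyp}
If $x_0$ is a hyperbolic zero of $X$, then $\Phi$ has smooth moments at $x_0$.
\end{propn}

\begin{proof}
Choose coordinates in $\R^n$ centred at $x_0$, and let $A$ be the linear part of $X$. Fix $e_1,\ldots,e_4$ in a step $\E_0$, and take $\E_1$ from Lemma~\ref{calculus}. For arguments in $\E_1$, only times $|\tau|\leq\tau_0$ contribute to the moments. Put
\begin{align*}
O=(-\epsilon,\epsilon)\times S^{n-1} && \pi(r,v)=rv.
\end{align*}
For small $\epsilon$, the vector $x'/r$ is a smooth function of $(r,v,\tau)$ near $O\times[-\tau_0,\tau_0]$. Its moments are bounded, and they become smooth after multiplication by $r$, by Lemma~\ref{easymoments}. So they are smooth on $O$. At $r=0$, this vector equals $e^{-\tau A}v$, which is an injective immersion in $\tau$ because $A$ is hyperbolic. After shrinking $\epsilon$, the functions $r$, $v$ and $x'/r$ therefore embed $O\times[-\tau_0,\tau_0]$. Lemma~\ref{calculus}, with $\chi_0=\chi_1=1$, now shows that $w_f\circ\pi$ is smooth on $O$ for every $f\in C^\infty(\R)$, regarded as a function of $\tau$. It depends continuously on $f$.

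Taylor expansion in $r$ gives an asymptotic series $w_f\sim\sum_{d\geq0}w_d[f]$ at the origin. Here $w_d[f]$ is smooth on $\R^n\setminus\{0\}$, is homogeneous of degree $d$, has parity $(-1)^d$, and depends continuously on $f$. We show by induction on $d$ that $w_d[f]$ is a polynomial for every $f$.

Choose a nonzero, real-linear function $z:\R^n\to\mathbb C$ with $z\circ e^{-\tau A}=e^{\lambda\tau}z$, taking $z$ real if $\lambda$ is real. Then $\operatorname{Re}\lambda\neq0$. The functions $e^{m\lambda\tau}$, $m\geq0$, span a dense subspace of $C^\infty(\R)$. Indeed, $\tau\mapsto e^{\lambda\tau}$ maps a compact interval onto a simple arc, its inverse extends holomorphically near the arc, and Runge's theorem applies.

The Taylor series of $z(x')^m$ in $x$ is $e^{m\lambda\tau}z(x)^m$ plus terms of higher degree whose coefficients are smooth in $\tau$. By Lemma~\ref{easymoments}, the moment of $z(x')^m$ is smooth at the origin. Look at its homogeneous term of degree $d+m$. The induction hypothesis shows that
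\begin{align}\label{poly}
z^m\,w_d[e^{m\lambda\tau}]\ \text{ is a polynomial.}
\end{align}
There are three cases.
\begin{enumerate}[(a)]
\item If $n=1$, then $w_d[f]$ is a polynomial by homogeneity and parity.
\item Suppose $z$ vanishes at a nonzero point. Taking Taylor series at that point shows that the polynomial \eqref{poly} is divisible by $z^m$. So $w_d[e^{m\lambda\tau}]$ is a polynomial for every $m$. By density, so is $w_d[f]$.
\item Otherwise, $n=2$ and $z$ is a complex coordinate. Then \eqref{poly} shows that the restriction of $w_d[e^{m\lambda\tau}]$ to the circle $|z|=1$ has no Fourier modes above $d$. By density, the same is true of every $w_d[f]$. The same argument with $\bar z$ and $\bar\lambda$ excludes the modes below $-d$. Together with parity, this shows that $w_d[f]$ is a polynomial.
\end{enumerate}
This completes the induction.

By Borel's lemma, $w_f$ differs from a smooth function by a function whose pullback to $O$ is smooth and flat along $r=0$. Such a function is smooth on the ball $\pi(O)$. So $w_f$ is smooth there, and it depends continuously on $f$ by the closed graph theorem. For a general $\kappa(x,\tau)$, cut off in $\tau$ and expand in a Fourier series in $\tau$. The coefficients decay rapidly as smooth functions of $x$, so $w_\kappa$ is smooth near $x_0$.
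\end{proof}

\begin{proof}[Proof of Theorem~\ref{flows}]
Away from the zeros of $X$, the isotropy groups are trivial or are infinite cyclic and act faithfully on the normal spaces. So $G$ is rational at those points, by the third example in Section~3. The zeros are isolated, so $G$ is effective. By Propositions~\ref{ratmoments} and \ref{hyp}, any $*$-isomorphism onto the algebra of an effective groupoid has smooth moments everywhere. Theorem~\ref{mainprecis} applies.
\end{proof}

In dynamical terms, this gives the following.

\begin{cor}\label{dynamics}
Let $X$ satisfy the hypotheses of Theorem~\ref{flows}. Let $Y$ be a complete vector field for which the points that are neither fixed nor periodic are dense. If the smooth algebras of the two flows are $*$-isomorphic, there is a bijection between their orbits with the following properties.
\begin{enumerate}
\item Zeros correspond to zeros. The germs of $X$ and $Y$ at corresponding zeros agree up to a smooth change of coordinates and multiplication by a nonvanishing smooth function.
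\item Periodic orbits correspond to periodic orbits. The germs of their return maps are smoothly conjugate, up to inversion.
\end{enumerate}
\end{cor}

\begin{proof}
A Morita equivalence $P$ induces a bijection of orbits which preserves the isotropy groups. When these are discrete, it also preserves their actions on germs of transversals. This gives everything except the statement about germs at zeros. Both momentum maps of $P$ have one-dimensional fibres. Through a point of $P$ lying over a pair of corresponding zeros, choose a hypersurface transverse to both fibres. It defines an isomorphism between the restrictions of the two groupoids to neighbourhoods of the zeros. The induced isomorphism of Lie algebroids is the required equivalence of vector fields.
\end{proof}

\begin{ex}
The linear saddles $x\partial_x-\alpha y\partial_y$, $\alpha\geq1$, generate topologically conjugate flows on $\R^2$, so they all have the same C*-algebra. By Corollary~\ref{dynamics}, no two of their smooth algebras are $*$-isomorphic. By Theorem~\ref{flows}, each of these algebras determines its groupoid, up to Morita equivalence, among all effective Lie groupoids.
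\end{ex}

\end{document}
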